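\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Prob}{\operatorname{Prob}}

\title{A Hilbert space proof of the symmetry of the KMS simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be an \'etale groupoid with a homomorphism into a discrete abelian
group that is injective on every isotropy group. Christensen proved that the
KMS states over an extremal quasi-invariant measure form a simplex, and that the
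dual of the almost sure isotropy group acts freely and transitively on its
extremal points. We give a short proof of this theorem that uses no
disintegration of representations, no measurable fields of states and no Choquet
theory. The Cauchy--Schwarz inequality gives one scalar density for each degree,
extremality makes these densities constant, and Bochner's theorem identifies the
constants.
\end{abstract}

\maketitle

\section{Introduction}

An Huef, Laca, Raeburn and Sims found in \cite{aHLRS} that the extremal KMS
states of a finite strongly connected higher-rank graph are permuted freely and
transitively by a compact abelian group. Christensen showed in \cite{C1} that
this is a general fact about \'etale groupoids with a homomorphism $\Phi$ into a
discrete abelian group $A$ that is injective on isotropy. By his main theorem,
Theorem 5.2 in \cite{C1}, an extremal quasi-invariant measure $\mu$ singles out a
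subgroup $B$ of $A$, the KMS states extending $\mu$ form a simplex
$\Delta_{\mu}$, and the extremal points of $\Delta_{\mu}$ are a copy of
$\hat{B}$. This article gives a simpler proof of that theorem.

The argument in \cite{C1} starts from Neshveyev's description of KMS states by
measurable fields of states on the isotropy groups, Theorem 1.3 in \cite{N1},
which rests on Renault's disintegration theorem. It then compares maximal
measures on the Choquet simplex of all KMS states. The closest later work is
\cite{C2}, where the theorem is extended to weights by combining a version of
Neshveyev's theorem with ergodicity, and where Theorem 7.4 parametrises the
weights over $\mu$ by the states of $C^{*}(B)$. Neshveyev has recently given a
streamlined account of disintegration for \'etale groupoids in \cite{N2}. All of
these approaches pass through direct integrals of Hilbert spaces.

Direct integrals serve to produce a positive functional on almost every isotropy
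group. Our point is that this is more than the theorem needs. On functions of a
fixed degree $a\in A$, every state in $\Delta_{\mu}$ induces the same
$L^{2}$-norm, so it is represented there by a scalar function $p_{a}$ on the unit
space. The KMS condition makes $p_{a}$ invariant, and hence equal to a constant
$\varphi(a)$. Only then do we ask about positive definiteness. By that stage it
concerns a single function $\varphi$ on $B$, and it follows from the density of
compactly supported functions in the same $L^{2}$-space. Bochner's theorem now
identifies $\Delta_{\mu}$ with the probability measures on $\hat{B}$, and the
assertions about the simplex and its symmetries can be read off. Apart from
elementary measure theory and operator theory, we use only the facts on abelian
groups in Section \ref{sdual}.

Several ingredients are borrowed. Obtaining absolute continuity from the
Cauchy--Schwarz inequality goes back to Kawamura, Takemoto and Tomiyama
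\cite{KTT}; Miller and Scarparo \cite{MS} use it to prove uniqueness of traces
over essentially free measures without disintegration. The vanishing of KMS
states off the isotropy is standard, c.f.\ \cite{Re} and Lemma 3.1 in \cite{C1}.
Lemma \ref{ltrace} is a scalar form of computations in \cite{N1}. The zero-one
argument in Lemma \ref{lerg}, and the idea that ergodicity forces the isotropy
data to be constant, are found in Corollary 2.4 in \cite{N1} for crossed products
and in \cite{C1,C2} for groupoids. Finally, the functions $f_{b,n}$ in
Proposition \ref{ppd} are approximate substitutes for the central unitaries of
Proposition 6.1 in \cite{aHLRS}.

\section{Notation and setting}

\subsection{Groupoid $C^{*}$-algebras and KMS states.}
Throughout, $\G$ is a locally compact second countable Hausdorff \'etale groupoid
whose unit space $X=\G^{(0)}$ is compact. We write $\G_{x}=s^{-1}(x)$,
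$\G^{x}=r^{-1}(x)$ and $\G_{x}^{x}=\G_{x}\cap\G^{x}$. The set $X$ is clopen in
$\G$, and the isotropy $\I=\{g\in\G \mid r(g)=s(g)\}$ is closed. Convolution in
$C_{c}(\G)$ is written as juxtaposition. The full $C^{*}$-algebra $C^{*}(\G)$ is
the completion of $C_{c}(\G)$ in the largest $C^{*}$-norm dominated by
$$
\lVert f\rVert_{I}=\sup_{x\in X}\ \max\Big\{\sum_{g\in\G_{x}}|f(g)|,\
\sum_{g\in\G^{x}}|f(g)|\Big\},
$$
c.f.\ \cite{Re}, and it contains $C(X)$ as a unital subalgebra.

We fix a continuous homomorphism $c:\G\to\mathbb{R}$ and a $\beta\in\mathbb{R}$.
The formula $\alpha^{c}_{t}(f)=e^{itc}f$ defines a continuous one-parameter group
on $C^{*}(\G)$. A state $\omega$ is a \emph{$\beta$-KMS state} for $\alpha^{c}$
when
$$
\omega(f_{1}f_{2})=\omega(f_{2}\,\alpha^{c}_{i\beta}(f_{1}))\qquad\forall
f_{1},f_{2}\in C_{c}(\G),
$$
where $\alpha^{c}_{i\beta}(f)$ is the function $g\mapsto e^{-\beta c(g)}f(g)$.
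These states form a convex set $\Delta$, which we give the weak$^{*}$ topology.
The extremal points of a convex set $K$ are denoted $\partial K$.

\subsection{Quasi-invariant measures.}\label{sqi}
Since $\G$ is covered by countably many open bisections, fibrewise sums of
non-negative Borel functions on $\G$ are Borel functions on $X$. A finite Borel
measure $\mu$ on $X$ therefore gives two Radon measures on $\G$:
$$
\int F\,d\mu_{r}=\int_{X}\sum_{g\in\G^{x}}F(g)\,d\mu(x),\qquad
\int F\,d\mu_{s}=\int_{X}\sum_{g\in\G_{x}}F(g)\,d\mu(x).
$$
We call $\mu$ \emph{$e^{-\beta c}$-quasi-invariant} when
$\mu_{r}=e^{-\beta c}\mu_{s}$; evaluating on open bisections gives the definition
used in \cite{C1}. Let $\tilde{\Delta}$ be the convex set of probability measures
with this property.

If $\omega\in\Delta$ restricts to the measure $\mu$ on $C(X)$ and $f$ is
supported in an open bisection, then $ff^{*}$ and $f^{*}\alpha^{c}_{i\beta}(f)$
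lie in $C(X)$, and the KMS condition reads
$\int|f|^{2}d\mu_{r}=\int|f|^{2}e^{-\beta c}d\mu_{s}$. So restriction is an affine
map $\Delta\to\tilde{\Delta}$. Its fibre over $\mu$ is denoted $\Delta_{\mu}$.

For $\mu\in\tilde{\Delta}$, a Borel function $p$ on $X$ is called
\emph{$\mu$-invariant} when $p\circ r=p\circ s$ holds $\mu_{r}$-almost everywhere.
If $q\geq0$ is a bounded Borel function then $(q\mu)_{r}=(q\circ r)\mu_{r}$ and
$(q\mu)_{s}=(q\circ s)\mu_{s}$, and hence
\begin{equation}\label{eq}
q\mu\text{ is $e^{-\beta c}$-quasi-invariant}\iff q\text{ is $\mu$-invariant.}
\end{equation}

\subsection{Duality of abelian groups.}\label{sdual}
Let $B$ be a subgroup of a countable discrete abelian group $A$ with unit $e$.
The annihilator $B^{\perp}$ is closed in $\hat{A}$, restriction of characters
induces an isomorphism $\hat{A}/B^{\perp}\simeq\hat{B}$, and
$(B^{\perp})^{\perp}=B$, c.f.\ Section 2.1 in \cite{Ru}. A function
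$\varphi:B\to\mathbb{C}$ is \emph{positive definite} when
$\sum_{a,b}\overline{z_{a}}z_{b}\,\varphi(a^{-1}b)\geq0$ for every finitely
supported $z:B\to\mathbb{C}$. By Bochner's theorem, c.f.\ 1.4.3 and 1.3.6 in
\cite{Ru}, the formula
$$
\varphi(b)=\int_{\hat{B}}\xi(b)\,dm(\xi)
$$
is a bijection from the set $\Prob(\hat{B})$ of Borel probability measures $m$ on
$\hat{B}$ onto the positive definite functions with $\varphi(e)=1$.

\subsection{The abelian valued homomorphism.}
As in \cite{C1} we assume that there is a continuous homomorphism
$\Phi:\G\to A$, with $A$ as above, such that $\ker(\Phi)\cap\G_{x}^{x}=\{x\}$ for
all $x\in X$. Equivalently,
\begin{equation}\label{einj}
\text{an element $g\in\G$ is determined by $r(g)$, $\Phi(g)$ and $s(g)$.}
\end{equation}
The sets $\G(a):=\Phi^{-1}(\{a\})$ are clopen, so $C_{c}(\G)$ is the direct sum of
the spaces $\Cc_{a}:=C_{c}(\G(a))$. We have $\Cc_{a}\Cc_{b}\subseteq\Cc_{ab}$ and
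$\Cc_{a}^{*}=\Cc_{a^{-1}}$. The \emph{gauge-action} $\Psi$ of $\hat{A}$ on
$C^{*}(\G)$ is given by $\Psi_{\eta}(f)=\eta(a)f$ for $f\in\Cc_{a}$. It commutes
with $\alpha^{c}$ and fixes $C(X)$ pointwise, so it preserves each
$\Delta_{\mu}$. For $a\in A$ and a subgroup $C\subseteq A$ we set
$$
X_{a}:=\{x\in X\mid a\in\Phi(\G_{x}^{x})\},\qquad
X(C):=\{x\in X\mid\Phi(\G_{x}^{x})=C\}.
$$
The set $X_{a}=s(\I\cap\G(a))$ is $\sigma$-compact. Since $A$ is abelian,
$r(g)\in X_{a}$ if and only if $s(g)\in X_{a}$.

\section{KMS states as weighted traces}

In this section $\mu$ is any element of $\tilde{\Delta}$. Our aim is to write
each state in $\Delta_{\mu}$, one degree at a time, as a weighted integral of
diagonal matrix entries. To $f\in C_{c}(\G)$ we attach the matrix
$$
[f](y,x):=\sum_{g\in\G^{y}\cap\G_{x}}f(g)\qquad x,y\in X .
$$
The map $f\mapsto[f]$ turns convolution into matrix multiplication and involution
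into the adjoint. If $f$ is supported in an open bisection, then $[f]$ is
continuous on the compact set $(r,s)(\supp f)$ and zero elsewhere. By linearity
every $[f]$ is thus a bounded Borel function. For an integrable Borel function
$p$ on $X$ we define
$$
\tau_{p}(f):=\int_{X}[f](x,x)\,p(x)\,d\mu(x).
$$

\begin{lemma}\label{ltrace}
For all $f_{1},f_{2}\in C_{c}(\G)$ we have
\begin{multline}\label{ecomm}
\tau_{p}(f_{1}f_{2})-\tau_{p}(f_{2}\,\alpha^{c}_{i\beta}(f_{1}))\\
=\int_{\G}f_{1}(g)\,[f_{2}](s(g),r(g))\,\big(p(r(g))-p(s(g))\big)\,d\mu_{r}(g).
\end{multline}
For $p=1$ the functional $\tau_{p}$ extends to a state $\omega_{1}\in\Delta_{\mu}$.
\end{lemma}

\begin{proof}
Put $F(g)=f_{1}(g)[f_{2}](s(g),r(g))$. Matrix multiplication gives
$$
[f_{1}f_{2}](x,x)=\sum_{g\in\G^{x}}F(g),\qquad
[f_{2}\,\alpha^{c}_{i\beta}(f_{1})](x,x)=\sum_{g\in\G_{x}}e^{-\beta c(g)}F(g).
$$
Multiply by $p(x)$, integrate, and use $e^{-\beta c}\mu_{s}=\mu_{r}$ to get
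\eqref{ecomm}. The integrals converge absolutely because $F$ is bounded and is
supported in finitely many bisections.

By the Schur test, $[f]$ acts on $\ell^{2}(r(\G_{x}))$ with norm at most
$\lVert f\rVert_{I}$. This defines a representation of $C^{*}(\G)$, in which
$f\mapsto[f](x,x)$ is the vector state of $\delta_{x}$. So
$|\tau_{1}(f)|\leq\lVert f\rVert$ and $\tau_{1}(1)=1$, and $\tau_{1}$ extends to a
state. It restricts to $\mu$, and it is a KMS state by \eqref{ecomm}.
\end{proof}

The same formula also controls all the other states in $\Delta_{\mu}$.

\begin{prop}\label{pdens}
Let $\omega\in\Delta_{\mu}$ and $a\in A$. There is a $\mu$-invariant Borel
function $p_{a}\in L^{2}(X,\mu)$, vanishing outside $X_{a}$, such that
$\omega=\tau_{p_{a}}$ on $\Cc_{a}$.
\end{prop}

\begin{proof}
First, $\omega(f)=0$ whenever $\supp f\cap\I=\emptyset$. Indeed, by a partition of
unity we may assume that $r(\supp f)$ and $s(\supp f)$ are disjoint. Choosing
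$h\in C(X)$ equal to $1$ on the first set and $0$ on the second, we get
$\omega(f)=\omega(hf)=\omega(fh)=0$.

Now let $f\in\Cc_{a}$. Then $f^{*}f\in\Cc_{e}$, and the clopen set
$\G(e)\setminus X$ does not meet $\I$. Therefore
$$
|\omega(f)|^{2}\leq\omega(f^{*}f)=\omega\big((f^{*}f)|_{X}\big)
=\int|f|^{2}\,d\mu_{s}.
$$
So there is a Borel function $k\in L^{2}(\G(a),\mu_{s})$ with
$\omega(f)=\int fk\,d\mu_{s}$ for all $f\in\Cc_{a}$. By the first paragraph $k$
vanishes almost everywhere on the open set $\G(a)\setminus\I$. Put
$p_{a}(x)=\sum_{g\in\G_{x}^{x}\cap\G(a)}k(g)$. By \eqref{einj} this sum has one
term for $x\in X_{a}$ and none otherwise. Hence $p_{a}\in L^{2}(X,\mu)$ and
$\omega=\tau_{p_{a}}$ on $\Cc_{a}$.

It remains to prove invariance. Fix $d\in A$. For $f_{1}\in\Cc_{d}$ and
$f_{2}\in\Cc_{d^{-1}a}$ both products in \eqref{ecomm} lie in $\Cc_{a}$, so for
$p=p_{a}$ the left side is zero. As $f_{1}$ is arbitrary,
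$$
[f_{2}](s(g),r(g))\,\big(p_{a}(r(g))-p_{a}(s(g))\big)=0\qquad
\text{for $\mu_{r}$-a.e.\ }g\in\G(d).
$$
Let $f_{2}$ run through a countable subset of $\Cc_{d^{-1}a}$ with no common zero
in $\G(d^{-1}a)$. If $r(g)\in X_{a}$, take $\gamma\in\I\cap\G(a)$ with
$r(\gamma)=r(g)$. By \eqref{einj} the first factor equals $f_{2}(g^{-1}\gamma)$,
which is non-zero for one of our functions. If $r(g)\notin X_{a}$, then $p_{a}$
vanishes at both $r(g)$ and $s(g)$. So $p_{a}\circ r=p_{a}\circ s$ almost
everywhere on $\G(d)$, for each of the countably many $d\in A$.
\end{proof}

\section{Extremal measures}

In this section we assume that $\mu\in\partial\tilde{\Delta}$, and we reduce a
state in $\Delta_{\mu}$ to a single function on
$$
B_{\mu}:=\{a\in A\mid\mu(X_{a})=1\}.
$$

\begin{lemma}\label{lerg}
Every $\mu$-invariant Borel function is constant $\mu$-almost everywhere. The set
$B_{\mu}$ is a subgroup of $A$. For every subgroup $C$ the set $X(C)$ is Borel,
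and its measure is $1$ if $C=B_{\mu}$ and $0$ otherwise.
\end{lemma}

\begin{proof}
Let $p$ be $\mu$-invariant and let $E$ be the preimage under $p$ of a Borel set.
By \eqref{eq} both terms in $\mu=1_{E}\mu+1_{X\setminus E}\mu$ are
$e^{-\beta c}$-quasi-invariant, so extremality gives $\mu(E)\in\{0,1\}$. The
distribution of $p$ is therefore a point mass.

Taking $p=1_{X_{a}}$ shows that $\mu(X_{a})=0$ for $a\notin B_{\mu}$. Since $A$ is
countable, $\Phi(\G_{x}^{x})=B_{\mu}$ for almost all $x$, and in particular
$B_{\mu}$ is a subgroup. The rest follows because the sets
$X(C)=\bigcap_{a\in C}X_{a}\setminus\bigcup_{a\notin C}X_{a}$ are Borel and
pairwise disjoint.
\end{proof}

\begin{prop}\label{ppd}
Each $\omega\in\Delta_{\mu}$ vanishes on $\Cc_{a}$ for $a\notin B_{\mu}$, and there
is a unique function $\varphi_{\omega}:B_{\mu}\to\mathbb{C}$ with
$$
\omega(f)=\varphi_{\omega}(b)\,\omega_{1}(f)\qquad\forall b\in B_{\mu},\ \forall
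f\in\Cc_{b}.
$$
This function is positive definite and $\varphi_{\omega}(e)=1$.
\end{prop}

\begin{proof}
By Lemma \ref{lerg} the functions $p_{a}$ of Proposition \ref{pdens} are almost
everywhere constant, and the constant is $0$ when $a\notin B_{\mu}$. This proves
the first claim and the existence of $\varphi_{\omega}$. Taking $f=1$ gives
$\varphi_{\omega}(e)=1$.

Let $b\in B_{\mu}$ and put $\I_{b}=\I\cap\G(b)$, so that
$\mu_{s}(\I_{b})=\mu(X_{b})=1$. By \eqref{einj}, $r$ is injective on
$\G_{x}\cap\G(b)$. For almost all $x$ this set contains a point of $\I_{b}$, and
$r$ maps that point to $x$. Hence every $f\in\Cc_{b}$ satisfies
$$
\omega_{1}\big((f-1)^{*}(f-1)\big)
=\int_{X}\sum_{y\in X}\big|[f](y,x)-\delta_{y,x}\big|^{2}\,d\mu(x)
=\int|f-1_{\I_{b}}|^{2}\,d\mu_{s}.
$$
As $\Cc_{b}$ is dense in $L^{2}(\G(b),\mu_{s})$, there are $f_{b,n}\in\Cc_{b}$
converging to $1$ in the seminorm $f\mapsto\omega_{1}(f^{*}f)^{1/2}$. By the
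Cauchy--Schwarz inequality,
$$
\omega_{1}(f_{b,n})\to1\quad\text{and}\quad\omega_{1}(f_{a,n}^{*}f_{b,n})\to1
\qquad\forall a,b\in B_{\mu}.
$$
The first limit shows that $\varphi_{\omega}$ is unique. For a finitely supported
$z:B_{\mu}\to\mathbb{C}$ put $w_{n}=\sum_{b}z_{b}f_{b,n}$. Since
$f_{a,n}^{*}f_{b,n}\in\Cc_{a^{-1}b}$, the second limit gives
$$
0\leq\omega(w_{n}^{*}w_{n})
=\sum_{a,b}\overline{z_{a}}z_{b}\,\varphi_{\omega}(a^{-1}b)\,
\omega_{1}(f_{a,n}^{*}f_{b,n})
\longrightarrow\sum_{a,b}\overline{z_{a}}z_{b}\,\varphi_{\omega}(a^{-1}b).
\qedhere
$$
\end{proof}

\section{Symmetries of the KMS simplex}

We can now prove Theorem 5.2 in \cite{C1}. It is stated there for $\beta\neq0$,
but this restriction plays no role in our argument.

\begin{thm}[Christensen]\label{tmain}
Let $\mu\in\partial\tilde{\Delta}$. The formula
$$
\omega_{1}(f)=\int_{X}\sum_{g\in\G_{x}^{x}}f(g)\,d\mu(x)\qquad\forall f\in
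C_{c}(\G)
$$
defines an extremal $\beta$-KMS state for $\alpha^{c}$, and
$N:=\{\eta\in\hat{A}\mid\omega_{1}\circ\Psi_{\eta}=\omega_{1}\}$ is a closed
subgroup of $\hat{A}$. With $B:=N^{\perp}\subseteq A$ the following hold.
\begin{enumerate}
\item For every subgroup $C\subseteq A$ the set $X(C)$ is Borel, and
$\mu(X(C))$ is $1$ if $C=B$ and $0$ otherwise.
\item $\Delta_{\mu}$ is a simplex, affinely homeomorphic to $\Prob(\hat{B})$. The
gauge-action induces a free and transitive action of $\hat{A}/N\simeq\hat{B}$ on
$\partial\Delta_{\mu}$, and the formula
\begin{equation}\label{exi}
\omega_{\xi}(f)=\int_{X(B)}\sum_{g\in\G_{x}^{x}}f(g)\,\xi(\Phi(g))\,d\mu(x)
\qquad\forall f\in C_{c}(\G)
\end{equation}
defines a homeomorphism $\xi\mapsto\omega_{\xi}$ from $\hat{B}$ onto
$\partial\Delta_{\mu}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{ltrace} we have $\omega_{1}\in\Delta_{\mu}$. For $\eta\in\hat{A}$
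the state $\omega_{1}\circ\Psi_{\eta}$ lies in $\Delta_{\mu}$, and the function
attached to it by Proposition \ref{ppd} is $\eta|_{B_{\mu}}$. This function
determines the state, so $N=B_{\mu}^{\perp}$. Hence $N$ is a closed subgroup,
$B=B_{\mu}$ and $\hat{A}/N\simeq\hat{B}$, and (1) is Lemma \ref{lerg}.

By (1), $\omega_{\xi}=\omega_{1}\circ\Psi_{\eta}$ for any $\eta\in\hat{A}$
extending $\xi\in\hat{B}$, so $\omega_{\xi}\in\Delta_{\mu}$. The map
$\xi\mapsto\omega_{\xi}(f)$ is a trigonometric polynomial for $f\in C_{c}(\G)$,
and so it is continuous for every $f\in C^{*}(\G)$. We therefore get a continuous
affine map
$$
T:\Prob(\hat{B})\to\Delta_{\mu},\qquad T(m)=\int_{\hat{B}}\omega_{\xi}\,dm(\xi),
$$
and $\varphi_{T(m)}(b)=\int\xi(b)\,dm(\xi)$. By Proposition \ref{ppd} and
Bochner's theorem $T$ is a bijection, and by compactness it is a homeomorphism.
The set $\Prob(\hat{B})$ is a simplex whose extremal points are the Dirac
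measures. So $\Delta_{\mu}$ is a simplex and $\xi\mapsto\omega_{\xi}$ is a
homeomorphism onto $\partial\Delta_{\mu}$. Since
$\omega_{\xi}\circ\Psi_{\eta}=\omega_{\xi\cdot\eta|_{B}}$, the action of
$\hat{A}/N$ corresponds to translation on $\hat{B}$, which is free and
transitive.

Finally, $\Delta_{\mu}$ is the fibre of the affine map
$\Delta\to\tilde{\Delta}$ over an extremal point, so it is a face of $\Delta$.
Thus every $\omega_{\xi}$, and in particular $\omega_{1}$, is extremal in
$\Delta$.
\end{proof}

The densities of Proposition \ref{pdens} also give the companion result, Theorem
5.1 in \cite{C1}.

\begin{cor}\label{cext}
The extremal $\beta$-KMS states for $\alpha^{c}$ are exactly the states
$$
f\mapsto\int_{X}\sum_{g\in\G_{x}^{x}}f(g)\,\eta(\Phi(g))\,d\mu(x)
$$
with $\mu\in\partial\tilde{\Delta}$ and $\eta\in\hat{A}$.
\end{cor}

\begin{proof}
By Theorem \ref{tmain} and its proof, it suffices to show that the restriction
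$\mu$ of any $\omega\in\partial\Delta$ is extremal. Suppose that
$\mu=t\mu'+(1-t)\mu''$ with $\mu',\mu''\in\tilde{\Delta}$ and $0<t<1$. Then
$t\mu'=q\mu$ for a Borel function $0\leq q\leq1$, which is $\mu$-invariant by
\eqref{eq}. Choose $h_{n}\in C(X)$ with $0\leq h_{n}\leq1$ and $h_{n}^{2}\to q$
almost everywhere. With $p_{a}$ as in Proposition \ref{pdens}, dominated
convergence gives
$$
\omega(h_{n}fh_{n})=\tau_{h_{n}^{2}p_{a}}(f)\to\tau_{qp_{a}}(f)\qquad\forall
f\in\Cc_{a}.
$$
The functionals $\omega(h_{n}\,\cdot\,h_{n})$ are positive and have norm at most
$1$, so they converge weak$^{*}$ to a positive functional $\omega'$. It restricts
to $t\mu'$, and it satisfies the KMS condition by \eqref{ecomm}, because each
$qp_{a}$ is $\mu$-invariant. The same construction with $1-q$ gives $\omega''$,
and $\omega=\omega'+\omega''$. Extremality forces $\omega'=t\omega$, and hence
$\mu'=\mu$.
\end{proof}

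\begin{obs}
The proof in \cite{C1} uses the uniqueness of extremal decompositions in $\Delta$
to find $\partial\Delta_{\mu}$, and then shows separately that $\Delta_{\mu}$ is a
simplex. Here we never use that $\Delta$ is a simplex. Both conclusions come from
the map $T$, and the extremal decomposition of $\omega\in\Delta_{\mu}$ is
explicit: it is the measure on $\hat{B}$ whose Fourier coefficients are the ratios
$\omega(f)/\omega_{1}(f)$, for $f\in\Cc_{b}$ with $\omega_{1}(f)\neq0$.
\end{obs}

\end{document}
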